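\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}

\newcommand{\tB}{t_{\rm{BVM}}}
\newcommand{\tC}{t_{\rm{CVM}}}
\newcommand{\tm}{t_{\rm{meet}}}
\newcommand{\tK}{\tau_{\rm{K}}}
\newcommand{\Tc}{T_{\rm{cons}}}
\newcommand{\ext}{{\rm{ext}}}
\newcommand{\inn}{{\rm{int}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Consensus time in the Concealed Voter Model on networks]{Consensus time in the Concealed Voter Model on networks: sharp bounds, exact solutions and acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Concealed Voter Model, every agent has a public opinion, which her neighbours can copy, and a private one, which they cannot see.
Gastner, Oborny and Guly\'as calculated the factor by which the private opinions delay a consensus on a large complete graph, and asked how it depends on the network and on differences between the agents.
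Here we answer both questions.
On every undirected network, the delay, measured by the mean lifetime of disagreement, is bracketed by the complete-graph formula with the copying rate replaced by the smallest nonzero and by the largest Laplacian eigenvalue.
The lower bound is exact, and the upper bound holds up to an additive constant that does not depend on the network.
Under mixing conditions met by random graphs and by lattices in two or more dimensions, the same factor governs the distribution and all moments of the consensus time, from any initial state.
We calculate the factor explicitly for lattices, random regular graphs and highly connected networks with agent-dependent rates.
Finally, we prove that concealment can also accelerate a consensus, by an arbitrarily large factor, if the links are directed or if the hubs are more outspoken than the other agents.
\end{abstract}

\maketitle

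\section{Introduction}
\label{sec:intro}

In the voter model~\cite{CliffordSudbury73,HolleyLiggett75}, agents on a network repeatedly take over the opinion of a neighbour until one of two opinions has displaced the other.
The duration of this process, the consensus time, is sensitive to the network.
For $N$ agents, it is of order $N$ on the complete graph and $N\ln N$ on the square lattice~\cite{Cox89}, and it can be much shorter if there are hubs~\cite{SoodRedner05}.
Following~\cite{Gastner18}, we refer to this process as the {\it Basic Voter Model} (BVM).

Gastner, Oborny and Guly\'as~\cite{Gastner18} added a private opinion to each agent.
In their {\it Concealed Voter Model} (CVM), an agent copies a neighbour's public opinion at rate $c$, reveals her private opinion at rate $e$ (externalization) and becomes convinced of her public opinion at rate $i$ (internalization).
By separating fast from slow variables and making a continuum approximation, they found that, on a large complete graph, the consensus time is that of the BVM multiplied by
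\begin{equation}
\tK(c)=\frac{(c+e+i)(e+i)^2}{i[(e+i)^2+ci]}>1.
\label{eq:tauK}
\end{equation}
They left two problems open: other topologies, such as Erd\H{o}s-R\'enyi graphs and lattices, and rates that vary from agent to agent.

Subsequent work has examined the role of the initial condition on the complete graph~\cite{Gastner19}, shown by field theory that the CVM has the critical exponents of the BVM~\cite{GarciaMillan20}, and simulated a generalized CVM on several network structures~\cite{ZhaoParilina23}.
A related process appears in population genetics, where dormant seeds play the part of the private opinions~\cite{Kaj01}.
Greven and den Hollander~\cite{GrevenDenHollander22} obtained a diffusion limit for large colonies with seed banks on Abelian groups.
To our knowledge, there is no counterpart of~\eref{eq:tauK} for the CVM on any other network, and it has not been known whether concealed opinions cause a delay on all networks.

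In this article, we show that~\eref{eq:tauK} is a special case of an inequality that holds on every undirected network (equation~\ref{eq:main}).
We also derive explicit delay factors for the standard families of networks and for heterogeneous agents (Table~\ref{tab:results}).
Two of these factors can be arbitrarily close to zero.
Thus, the delay is a general law for undirected networks with uniform $e$ and $i$, but it can turn into an acceleration if either assumption is dropped.
All results are proved in the appendices, and none relies on simulations.

\section{The Basic and the Concealed Voter Model on a network}
\label{sec:model}

Let $Q(\alpha,\beta)$ be the rate at which agent $\alpha$ copies the external (i.e.\ public) opinion of agent $\beta\neq\alpha$, and let $c_\alpha=\sum_{\beta\ne\alpha} Q(\alpha,\beta)$.
The opinions are red or blue.
If an agent with $k_\alpha$ neighbours copies a random one of them at rate $c$, then $Q(\alpha,\beta)=c/k_\alpha$ for each neighbour.
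The complete graph of~\cite{Gastner18}, which includes self-loops, has $Q(\alpha,\beta)=c/N$.
We always assume that the network is strongly connected.
The random walk with rates $Q$ then has a unique stationary distribution $\pi_\alpha$.
Its Laplacian $L$ has the elements $L(\alpha,\alpha)=c_\alpha$ and $L(\alpha,\beta)=-Q(\alpha,\beta)$.

We call the network {\it undirected} if $\pi_\alpha Q(\alpha,\beta)=\pi_\beta Q(\beta,\alpha)$.
This class contains all undirected graphs with arbitrary link weights and arbitrary copying rates $c_\alpha$.
The eigenvalues of $L$ are then real,
\[
0=\lambda_1<\lambda_2\le\ldots\le\lambda_N\le 2\max_\alpha c_\alpha .
\]
We call the network {\it transitive} if any agent can be mapped to any other by a permutation that preserves $Q$.
Periodic lattices are examples.

In the CVM, agent $\alpha$ also has an internal opinion.
It overwrites her external opinion at rate $e_\alpha$ and is overwritten by it at rate $i_\alpha$.
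The consensus time $\Tc$ is the first time at which all opinions in both layers agree.
Unless we state otherwise, $e_\alpha=e$ and $i_\alpha=i$ are the same for all agents, and we abbreviate
\begin{equation}
s=e+i,\qquad p=\frac is,\qquad q=\frac es .
\end{equation}
In this notation, \eref{eq:tauK} becomes
\begin{equation}
\frac1{\tK(\lambda)}=p^2+pq\,\frac{s}{s+\lambda}\ ,
\label{eq:tauKinv}
\end{equation}
so that $\tK$ increases from $\tK(0)=1/p$ to $\tK(\infty)=1/p^2$.
Whenever we let $N\to\infty$, all $c_\alpha$, $e_\alpha$ and $i_\alpha$ remain in a fixed compact subset of $(0,\infty)$, on which the constants in $O(\cdot)$ may depend.

In section~\ref{sec:bvm}, we recall how the BVM is related to coalescing random walks.
In section~\ref{sec:pair}, we reduce the CVM to an intermediate problem that involves only two walks.
We solve this problem for undirected networks in section~\ref{sec:cvm} and turn to directed links and heterogeneous agents in section~\ref{sec:fast}.

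\section{The Basic Voter Model (BVM) on a network}
\label{sec:bvm}

If we trace an opinion backwards in time, its location performs a random walk with rates $Q$, which we call a {\it lineage}.
Lineages move independently until they meet, and then they merge.
The opinions at time $t$ have the same joint distribution as the initial opinions found at the positions that the lineages reach after a time $t$.
This relation is known as duality~\cite{HolleyLiggett75,AldousFill}.

The total stationary weight $M(t)$ of the red agents is a martingale, and $M(0)$ is the probability of a red consensus.
Let $T_{\rm{meet}}$ be the time until two lineages meet if they start independently from the stationary distribution, and let $\tm$ be its mean.
If the initial opinions are independent and red with probability $m$, duality gives
\begin{equation}
E[M(t)(1-M(t))]=m(1-m)\,P(T_{\rm{meet}}>t).
\label{eq:hetero}
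\end{equation}
Integrating over $t$, we see that $\tm$ is the mean lifetime of disagreement.

On many large networks, $\tm$ is the only relevant time scale.
Let $Y$ be the Wright-Fisher diffusion, with generator $\frac12y(1-y)\,\rmd^2/\rmd y^2$ and $Y(0)=m$.
Chen, Choi and Cox~\cite[Theorem 2.2(i)]{ChenChoiCox16} proved the following statement for any sequence of irreducible rate matrices.
If the largest stationary weight tends to zero and the mixing time of a lineage is $o(\tm)$, then, for independent initial opinions as above, the process $M(t\cdot\tm)$ converges in distribution to $Y(t)$ in the Skorokhod topology.
The time $T_\infty$ at which $Y$ reaches $0$ or $1$ has the mean
\begin{equation}
E_m[T_\infty]=-2[m\ln m+(1-m)\ln(1-m)].
\label{eq:WFmean}
\end{equation}
Convergence of $\Tc/\tm$ to $T_\infty$ requires an additional argument, which Cox~\cite{Cox89} gave for lattices and Oliveira~\cite{Oliveira13} for broad classes of Markov chains.

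\section{An intermediate problem: two lineages in two layers}
\label{sec:pair}

\subsection{Defining the lineages of the CVM}

We represent each agent $\alpha$ by two {\it nodes}, $(\alpha,\ext)$ and $(\alpha,\inn)$.
In every event of the CVM, one node copies another.
The CVM is therefore a voter model on $2N$ nodes, and everything in section~\ref{sec:bvm} applies to the lineages in Table~\ref{tab:trans}.
With $r_\alpha=e_\alpha/i_\alpha$ and $R=1+\sum_\alpha\pi_\alpha r_\alpha$, their stationary distribution is
\begin{equation}
\varpi(\alpha,\ext)=\frac{\pi_\alpha}R\ ,\qquad
\varpi(\alpha,\inn)=\frac{\pi_\alpha r_\alpha}R\ .
\end{equation}
The lineages are reversible if the network is undirected.
For uniform rates, the two layers have the weights $p$ and $q$, and on the complete graph $M$ is the martingale found in~\cite{Gastner18}.

\begin{table}
\caption{\label{tab:trans}Transitions of a lineage in the CVM and their rates.}
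\begin{tabular*}{\textwidth}{@{}l@{\extracolsep{\fill}}lll}
\br
From & To & Which event is traced back? & Rate\\
\mr
$(\alpha,\ext)$ & $(\beta,\ext)$ & $\alpha$ copies $\beta$. & $Q(\alpha,\beta)$\\
$(\alpha,\ext)$ & $(\alpha,\inn)$ & $\alpha$ externalizes. & $e_\alpha$\\
$(\alpha,\inn)$ & $(\alpha,\ext)$ & $\alpha$ internalizes. & $i_\alpha$\\
\br
\end{tabular*}
\end{table}

We write $\tB$ and $\tC$ for the values of $\tm$ in the two models on the same network, and we define the {\it delay factor}
\begin{equation}
\tau=\frac{\tC}{\tB}\ .
\end{equation}

\subsection{From the meeting time to the consensus time}

Consider a sequence of networks with $N\to\infty$ that satisfies one of two conditions.
\begin{itemize}
\item[(A)] The networks are undirected and $\pi_{\max}(\ln\pi_{\min})^2/\lambda_2\to0$. The rates $e_\alpha$ and $i_\alpha$ may depend on the agent.
\item[(B)] The networks are transitive, $e$ and $i$ are uniform, and the mixing time $t_{\rm{mix}}$ of the walk with rates $Q$ is both $o(\tB)$ and $o(\tC)$.
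\end{itemize}
In~\ref{app:limit}, we prove that, in both models, $\Tc/\tm$ converges to $T_\infty$ in distribution and with all moments (Theorem~\ref{thm:limit}).
The initial state is arbitrary as long as $M(0)\to m$.
For $0<m<1$, the $n$-th moments and the standard deviations of the consensus time thus satisfy
\begin{equation}
\fl \mu^{(n)}_{\rm{CVM}}(m)\sim \tC^{\,n}\,E_m[T_\infty^n]\sim\tau^n\mu^{(n)}_{\rm{BVM}}(m),\qquad
\sigma_{\rm{CVM}}(m)\sim\tau\,\sigma_{\rm{BVM}}(m),
\label{eq:moments}
\end{equation}
where $\sim$ means that the ratio tends to $1$.

This limit law is an adaptation of~\cite{Cox89,ChenChoiCox16,Oliveira13}.
We include a proof because we need arbitrary initial states, all moments and the two-layered square lattice, which falls outside Theorems 1.1 and 1.2 of~\cite{Oliveira13}.
The limit law does not say how large $\tau$ is, or even whether $\tau>1$.
That is the subject of the next two sections.

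\section{Solving the Concealed Voter Model (CVM) on undirected networks}
\label{sec:cvm}

\subsection{Bounds for every network}

Our main result (Theorem~\ref{thm:main} in~\ref{app:bounds}) is that, on every undirected network, for every $N\ge2$ and for all $e,i>0$,
\begin{equation}
\tK(\lambda_2)\,\tB\ \le\ \tC\ \le\ \tK(\lambda_N)\,\tB+\frac{e+i}{i^2}\ .
\label{eq:main}
\end{equation}
The last term does not depend on the network and is negligible when $\tB$ is large.
In particular, $\tau$ always exceeds $1/p=1+e/i$, and it is asymptotically at most $1/p^2$.
Under condition (A) or (B), equation~\eref{eq:moments} turns~\eref{eq:main} into bounds for every moment of the consensus time.

Even without these conditions, we can make a statement about $\Tc$ itself.
From any initial state other than a consensus, $P(\Tc>t)=\exp[-t/\vartheta+o(t)]$ as $t\to\infty$, with a time constant $\vartheta$ that does not depend on that state.
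Theorem~\ref{thm:tail} shows that $\vartheta$ obeys an analogue of~\eref{eq:main} and that
\begin{equation}
\vartheta_{\rm{CVM}}\ge\left(1+\frac ei\right)\vartheta_{\rm{BVM}}
\label{eq:tail}
\end{equation}
on every undirected network, however small.

On the complete graph, $\lambda_2=\lambda_N=c$ and $\tB=(N-1)/(2c)$.
The two bounds in~\eref{eq:main} then differ only by a constant, and condition (A) holds.
We thereby obtain a rigorous proof of the result in~\cite{Gastner18}.

The bounds also close on Erd\H{o}s-R\'enyi graphs with mean degree $\bar k\ge(1+\varepsilon)\ln N$ and copying rate $c$.
With probability tending to $1$, these graphs are connected, $\pi_{\max}=O(1/N)$, and all nonzero eigenvalues equal $c[1+O(\bar k^{-1/2})]$~\cite{HoffmanKahlePaquette21}.
Hence, (A) holds and $\tau=\tK(c)+O(\bar k^{-1/2})$.
For a fixed mean degree $\bar k>1$, the giant component has $\pi_{\max}=O(N^{-1}\ln N)$ and a mixing time $O(\ln^2N)$~\cite{BenjaminiKozmaWormald14}.
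Condition (A) still holds, and $1/p<\tau\le\tK(2c)+o(1)$.

\subsection{The consensus time on lattices and random regular graphs}

If an undirected network is transitive, we can calculate $\tC$ exactly.
The network enters only through $N$ and two Green functions,
\begin{equation}
A=\frac1N\sum_{j=2}^N\frac1{\lambda_j}\ ,\qquad
B=\frac1N\sum_{j=1}^N\frac1{\lambda_j+s}\ .
\label{eq:AB}
\end{equation}
It is known that $\tB=NA/2$~\cite{AldousFill}.
In~\ref{app:exact} (Theorem~\ref{thm:exact}), we derive
\begin{equation}
\tC=\frac{NA}{2p}+\frac q{2i}\left[1+\frac{(N-2q)(sB+2p/N)}{p+eB}\right].
\label{eq:exact}
\end{equation}
It follows that
\begin{equation}
\tau=\frac1p\left[1+\frac{qB}{A(p+eB)}\right]+O(N^{-1}).
\label{eq:tauAB}
\end{equation}

On a periodic hypercubic lattice with $N=l^d$ agents, the eigenvalues are $\lambda(\theta)=c\,(1-d^{-1}\sum_{j=1}^d\cos\theta_j)$, where each $\theta_j$ is a multiple of $2\pi/l$.
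Because $t_{\rm{mix}}=O(l^2)$, condition (B) holds for $d\ge2$.
For $d\ge3$, $A$ and $B$ tend to the averages of $1/\lambda(\theta)$ and $1/[\lambda(\theta)+s]$ over $[-\pi,\pi]^d$.
For $d=2$, $A\sim\ln N/(\pi c)$ diverges, so that $\tau\to1/p$ and
\begin{equation}
\mu^{(1)}_{\rm{CVM}}(m)\sim-\frac{e+i}{i}\cdot\frac{N\ln N}{\pi c}\,[m\ln m+(1-m)\ln(1-m)].
\end{equation}
The square lattice thus attains the lower bound in~\eref{eq:main} asymptotically.

Random $k$-regular graphs with $k\ge3$ are not transitive, but~\eref{eq:tauAB} remains valid with an error $o(1)$ (Corollary~\ref{cor:regular}).
In this case, $A$ and $B$ tend to the Green functions of the $k$-regular tree~\cite{McKay81},
\begin{equation}
\fl A=\frac{k-1}{(k-2)c}\ ,\qquad
B=\frac{2(k-1)}{(k-2)(c+s)+\sqrt{k^2(c+s)^2-4(k-1)c^2}}\ .
\label{eq:tree}
\end{equation}

Among all undirected transitive networks with copying rate $c$, the complete graph asymptotically has the largest delay factor.
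To see this, we apply Jensen's inequality to the concave function $y/(1+sy)$ at the points $0,1/\lambda_2,\ldots,1/\lambda_N$, which gives $B\le A/(1+sA)+1/(Ns)$.
Moreover, $\sum_j\lambda_j=Nc$ implies $A\ge(1-1/N)^2/c$.
Substituting both inequalities into~\eref{eq:tauAB}, we find
\begin{equation}
\tau\le\tK(1/A)+O(N^{-1})\le\tK(c)+O(N^{-1}).
\end{equation}

\section{Networks on which concealment accelerates the consensus}
\label{sec:fast}

\subsection{Directed links}

In the {\it oriented square lattice}, every agent on a periodic $l\times l$ grid copies her northern and her eastern neighbour, each at rate $c/2$.
This network satisfies (B), and Theorem~\ref{thm:oriented} shows that
\begin{equation}
\tau\to\frac1{p\sqrt{1+2qc/s}}=\frac{(e+i)^2}{i\sqrt{(e+i)^2+2ce}}\ .
\label{eq:oriented}
\end{equation}
The limit is below $1$ if and only if $2i^2c>(e+i)^2(e+2i)$.
For $e=i=c/100$, it equals $2/\sqrt{51}\approx0.28$, and it tends to zero if $e=i$ and $e/c\to0$.

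We can interpret this result as follows.
In the BVM, all lineages drift with the same velocity, so the drift does not help them to meet.
In the CVM, a lineage stands still while it is in the internal layer, and the other lineages can catch up with it.
The random stops convert the drift into additional diffusion, as in Taylor dispersion~\cite{Taylor53}.

\subsection{Heterogeneous agents}

We return to undirected networks, but now let $c_\alpha$, $e_\alpha$ and $i_\alpha$ all depend on the agent, with $s_\alpha=e_\alpha+i_\alpha$.
Suppose that no single link is strong, in the sense that $Q_{\max}=\max_{\alpha\ne\beta}Q(\alpha,\beta)$ is $o(\lambda_2)$.
In~\ref{app:hetero} (Theorem~\ref{thm:hetero}), we show that
\begin{equation}
\fl \tau\sim\frac{\left(1+\sum_\alpha\pi_\alpha r_\alpha\right)^2}{1+\sum_\alpha\omega_\alpha r_\alpha s_\alpha/(c_\alpha+s_\alpha)}\ ,\qquad\mbox{where}\quad
\omega_\alpha=\frac{\pi_\alpha^2c_\alpha}{\sum_\beta\pi_\beta^2c_\beta}\ .
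\label{eq:tauhet}
\end{equation}
For uniform rates, this is $\tK(c)$, whatever the degree distribution.
On a regular graph, $\omega_\alpha=\pi_\alpha$, so the right-hand side exceeds $R>1$ for any assignment of rates.

If the degrees differ, $\omega_\alpha$ gives more weight to the hubs than $\pi_\alpha$ does, and the delay can be reversed.
As an example, let $Q(\alpha,\beta)=c\,\pi_\beta$, so that $\lambda_2=c$.
Let a fraction $\varepsilon^3$ of the agents be hubs whose $\pi_\alpha$ is $\varepsilon^{-2}$ times that of the others.
We give the hubs the externalization rate $c/\varepsilon$ and set all other rates $e_\alpha$ and $i_\alpha$ equal to $c$.
For fixed $\varepsilon$, both (A) and $Q_{\max}=o(\lambda_2)$ hold.
If we let first $N\to\infty$ and then $\varepsilon\to0$, the hubs carry a share $\sim\varepsilon$ of the weights $\pi_\alpha$, but almost all of the weights $\omega_\alpha$.
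The numerator in~\eref{eq:tauhet} tends to $9$, the denominator grows like $1/\varepsilon$, and $\tau\sim9\varepsilon$.

\begin{table}
\caption{\label{tab:results}The delay factor $\tau$ for $N\to\infty$. The rates $e$ and $i$ are uniform except in the last row. Under condition (A) or (B), $\tau$ also rescales all moments of the consensus time.}
\begin{tabular*}{\textwidth}{@{}l@{\extracolsep{\fill}}l}
\br
Network & Delay factor\\
\mr
Any undirected network with $\tB\to\infty$ & between $\tK(\lambda_2)$ and $\tK(\lambda_N)$\\
Erd\H{o}s-R\'enyi graph with $\bar k\ge(1+\varepsilon)\ln N$ & $\tK(c)$, as on the complete graph\\
Lattice with $d\ge3$, random regular graph & equation~\eref{eq:tauAB}\\
Square lattice & $1/p$\\
Oriented square lattice & $p^{-1}(1+2qc/s)^{-1/2}$\\
Undirected, $Q_{\max}=o(\lambda_2)$, heterogeneous rates & equation~\eref{eq:tauhet}\\
\br
\end{tabular*}
\end{table}

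\section{Discussion}
\label{sec:discuss}

The two limits of $\tK$ have a simple meaning.
A lineage spends a fraction $p$ of its time in the external layer, so it explores the network more slowly by a factor $1/p$.
If a meeting also requires both lineages to be external at the same moment, the factor becomes $1/p^2$, which is familiar from short-lived seed banks~\cite{Kaj01}.
Equation~\eref{eq:main} says that every undirected network lies between these extremes, and that its spectrum constrains where.
The topology can matter considerably: if $e\gg i$ and $c\gg e^2/i$, the delay factor on the complete graph is roughly the square of that on the square lattice.

It has been observed before that slowing down individual agents can hasten a consensus.
Stark et al.~\cite{Stark08} found this effect for agents whose inertia grows with the age of their opinion.
The two mechanisms in section~\ref{sec:fast} are different: the rates are constant, and $M$ remains a martingale.
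They do not contradict the results in~\cite{Gastner18,Gastner19}, which concern the complete graph, but they show how far the conclusion that concealment causes a delay can be extended.

Some questions remain.
On slowly mixing networks such as the ring, our results determine or bound the lifetime of disagreement and the tail of the consensus time, but not its whole distribution.
For sparse Erd\H{o}s-R\'enyi graphs, we have bounds for $\tau$ but no closed formula.
It would also be interesting to characterize the directed networks on which an acceleration is possible.

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Derivation of the limit distribution of the consensus time}
\label{app:limit}

We treat both models together.
Let $V$ be the set of nodes, $\varpi$ the stationary distribution, $P_t$ the transition kernel of a lineage and $\Lambda=O(1)$ its largest total jump rate.
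Let $\Delta(t)$ be the largest total variation distance between $P_t(x,\cdot)$ and $\varpi$.
We define $g(t)=P(T_{\rm{meet}}\le t)$, and we let $g^*(t)$ be the maximum of the same probability when one lineage starts at a fixed node and the other is stationary.

A meeting occurs at time $0$ or at a jump of one of the two lineages.
A stationary lineage occupies a given node with probability at most $\varpi_{\max}$ and enters it at a rate of at most $\Lambda\varpi_{\max}$.
Therefore,
\begin{equation}
g(t)\le g^*(t)\le\varpi_{\max}(1+2\Lambda t).
\label{eq:gupper}
\end{equation}
Markov's inequality gives $g(2\tm)\ge\frac12$.
Together with~\eref{eq:gupper}, it shows that $1/\tm=O(\varpi_{\max})$ if $\varpi_{\max}\to0$.
By stationarity, $g(jt)\le jg(t)$ for $j=1,2,\ldots$, and hence
\begin{equation}
g(8\gamma\tm)\ge\gamma\qquad\mbox{for}\quad 0<\gamma\le1/4.
\label{eq:glower}
\end{equation}

\begin{lemma}
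On an undirected network, the relaxation time (i.e.\ the inverse spectral gap) of a CVM lineage is $t_{\rm{rel}}=O(1/\lambda_2)$.
\label{lem:gap}
\end{lemma}

\begin{proof}
Let $\phi$ be a function on the nodes, with restrictions $\phi_\ext$ and $\phi_\inn$ to the layers.
Its Dirichlet form is $(D_1+D_2)/R$, where
\[
D_1=\sum_\alpha\pi_\alpha\phi_\ext(\alpha)(L\phi_\ext)(\alpha),\qquad
D_2=\sum_\alpha\pi_\alpha e_\alpha[\phi_\ext(\alpha)-\phi_\inn(\alpha)]^2 .
\]
The variance of $\phi$ is at most its mean square distance from $\sum_\alpha\pi_\alpha\phi_\ext(\alpha)$.
This distance is at most $[(1+2r_{\max})D_1/\lambda_2+2D_2/i_{\min}]/R$.
The claim follows because $\lambda_2=O(1)$.
\end{proof}

Next we start one lineage from every node.
Let $\mu_t(x)$ be the probability that $x$ is occupied at time $t$, and let $n(t)=\sum_x\mu_t(x)$, which is nonincreasing.
We bound $n(t)$ by reducing it in stages, as in~\cite{BramsonGriffeath80,Oliveira13}, using moments of the cluster size, as in~\cite{Hermon22}.

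\begin{lemma}
Under condition (A) or (B), $\varpi_{\max}\to0$, the mixing time of a lineage is $o(\tm)$, and $n(\varepsilon\tm)$ remains bounded as $N\to\infty$ for every $\varepsilon>0$.
\label{lem:density}
\end{lemma}

\begin{proof}
We first find a constant $C$ and $N$-dependent numbers $t_0,\zeta\ge0$ such that, with $\delta=1/[48(C+1)]$, for large $N$ and all $t$,
\begin{eqnarray}
g^*(t)\le Cg(t)+\zeta,\label{eq:ha}\\
\sum_x\max\{0,\ (\mu_tP_{t_0})(x)-n(t)\varpi(x)\}\le\delta n(t),\label{eq:hb}\\
(\zeta+t_0/\tm)\ln|V|\to0.\label{eq:hc}
\end{eqnarray}

Under (A), $\varpi_{\max}\to0$ because $\lambda_2=O(1)$.
We take $t_0=2t_{\rm{rel}}\ln(1/\varpi_{\min})$.
The standard bound $\Delta(t)\le\varpi_{\min}^{-1/2}\exp(-t/t_{\rm{rel}})$ gives $\Delta(t_0)\le\varpi_{\min}$ and thus~\eref{eq:hb}.
Distinguishing meetings before and after $t_0$, we obtain~\eref{eq:ha} with $C=1$ and $\zeta=\varpi_{\min}+\varpi_{\max}(1+2\Lambda t_0)$.
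By Lemma~\ref{lem:gap}, both $\zeta$ and $t_0/\tm$ are $O(\pi_{\max}|\ln\pi_{\min}|/\lambda_2)$.
Because $|V|\le1/\varpi_{\min}$, condition (A) implies~\eref{eq:hc}.
The mixing time is at most $t_0=o(\tm)$.

Under (B), $\varpi_{\max}\le1/N$ and $1/\tm=O(1/N)$.
For the BVM, symmetry allows us to take $C=1$ and $\zeta=t_0=0$.
For the CVM, the meeting probability depends only on the layer of the fixed starting node, so~\eref{eq:ha} holds with $C=1/\min(p,q)$ and $\zeta=0$.
The measure $\mu_t$ is uniform within each layer, and the layer of a lineage equilibrates at rate $s$.
Thus, \eref{eq:hb} and~\eref{eq:hc} hold with $t_0=s^{-1}\ln(1/\delta)$.
Given the history of its layer, a lineage is a walk with rates $Q$ that runs only while the lineage is external.
The external fraction of time tends to $p$ in probability, so the mixing time is $O(1+t_{\rm{mix}})=o(\tm)$.

We now partition $V$ into {\it clusters} of nodes whose lineages merge within a time $t'$.
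Let $Z$ be the $\varpi$-weight of the cluster that contains an independent node drawn from $\varpi$.
Then $E[Z]=g(t')$, and $E[Z^2]$ is the probability that three stationary lineages all merge.
For this to happen, one of three pairs must meet first, and the merged lineage must then meet the third walk, which is independent of that pair and stationary.
Hence, $E[Z^2]\le3g(t')g^*(t')$.
If $g(t')\ge\zeta$, then~\eref{eq:ha} and the Paley-Zygmund inequality give
\begin{equation}
P\left[Z\ge\frac{g(t')}2\right]\ge\frac{g(t')}{12g^*(t')}\ge4\delta.
\label{eq:PZ}
\end{equation}

Suppose that $n=n(t)\ge16$.
We set $\gamma=\max(\zeta,4/n)$, which is at most $1/4$ for large $N$, and $t'=8\gamma\tm$.
By~\eref{eq:glower} and~\eref{eq:PZ}, $nZ\ge2$ with probability at least $4\delta$.
The number of lineages at time $t+t_0+t'$ equals the number of clusters, formed during the last interval of length $t'$, that are occupied at time $t+t_0$.
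These clusters are independent of the past.
A set $U$ is occupied at time $t+t_0$ with probability at most $\min\{1,(\mu_tP_{t_0})(U)\}$.
Using~\eref{eq:hb}, we obtain
\begin{eqnarray*}
n(t+t_0+t')&\le\delta n+E\Big[\sum_{{\rm{clusters}}\ U}\min\{1,n\varpi(U)\}\Big]\\
&=\delta n+nE[\min\{1,1/(nZ)\}]\le(1-\delta)n.
\end{eqnarray*}
We iterate this step until $n$ is at most a given number $n_*\ge16$.
We need no more than $\delta^{-1}\ln|V|$ steps, and the values of $1/n$ at the start of these steps add up to at most $1/(\delta n_*)$.
The total time is therefore at most
\[
\delta^{-1}\left[(t_0+8\zeta\tm)\ln|V|+32\,\tm/n_*\right].
\]
By~\eref{eq:hc}, this is less than $\varepsilon\tm$ for large $N$ if $n_*=16+64/(\delta\varepsilon)$.
\end{proof}

\begin{theorem}
Assume (A) or (B), and take any sequence of initial states with $M(0)\to m\in[0,1]$.
In both the BVM and the CVM, $\Tc/\tm$ converges to $T_\infty$ in distribution and with all moments.
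\label{thm:limit}
\end{theorem}

\begin{proof}
We measure time in units of $\tm$.
By Lemma~\ref{lem:density}, the theorem of Chen, Choi and Cox stated in section~\ref{sec:bvm} applies.
With~\eref{eq:hetero}, it gives $g(t)\to1-\exp(-t)$.
We can thus choose $u\to0$ such that $\Delta(u)\to0$ and $g(u)\to0$.

Fix $t>0$ and an integer $k\ge1$.
By duality, $E[M(t)^k]$ is the probability that $k$ stationary lineages all end on nodes that were initially red.
We construct them from $k$ independent walks, and let $S$ be the number of distinct lineages at time $t-u$.
The probability that two of the walks meet during $[t-u,t]$ is at most $k^2g(u)$.
Given the past up to $t-u$, the walks end independently, each on a red node with a probability within $\Delta(u)$ of $M(0)$.
Hence, $E[M(t)^k]=E[m^S]+o(1)$.
But $E[m^S]$ is the $k$-th moment of $M(t-u)$ for independent initial opinions, and it converges to $E[Y(t)^k]$.
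It follows that $M(t)\to Y(t)$ in distribution for our initial states, too.

Because $\{0,1\}$ is closed, $\limsup P(\Tc\le t)\le P(T_\infty\le t)$.
For the opposite bound, consider a state in which one colour has a weight less than $a$.
There is a consensus a time $2\varepsilon$ later unless some lineage ends on a node of this colour.
The expected number of such lineages is at most $n(\varepsilon)[a+\Delta(\varepsilon)]$.
Therefore,
\[
\fl P(\Tc\le t+2\varepsilon)\ge P[\min\{M(t),1-M(t)\}<a]-n(\varepsilon)[a+\Delta(\varepsilon)].
\]
We let $N\to\infty$ and then $a\to0$.
Because $n(\varepsilon)$ is bounded, we find $\liminf P(\Tc\le t+2\varepsilon)\ge P(T_\infty\le t)$.
This proves convergence in distribution.

By~\eref{eq:WFmean}, $P(T_\infty\ge4)\le\frac12\ln2<\frac12$ for every $m$.
We apply the convergence just proved to the initial states that maximize $P(\Tc>4)$, along subsequences on which $M(0)$ converges.
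It shows that this maximum is at most $\frac12$ for large $N$.
The Markov property then gives $P(\Tc>4j)\le2^{-j}$, so all moments converge.
\end{proof}

\section{Derivation of the bounds for undirected networks}
\label{app:bounds}

For a function $F(x,y)$ of two nodes, let $\av F$ be its average with respect to $\varpi(x)\varpi(y)$, and let $\av{F,F'}=\av{FF'}$ and $\|F\|^2=\av{F^2}$.
We call the pairs with $x=y$ the {\it diagonal}, and we call $F$ {\it admissible} if it vanishes there.
Let $-\mathcal H$ be the generator of two independent lineages.
On an undirected network, $\mathcal H$ is self-adjoint and nonnegative.
We write $\mathcal E(F)=\av{F,\mathcal HF}$.

The mean meeting time $h(x,y)$ is admissible and satisfies $\mathcal Hh=1$ off the diagonal.
For admissible $F$, it follows that $2\av F-\mathcal E(F)=\av h-\mathcal E(F-h)$.
We thus obtain the classical variational principle~\cite{AldousFill}
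\begin{equation}
\tm=\max_{F\ {\rm{admissible}}}\,[2\av F-\mathcal E(F)].
\label{eq:var}
\end{equation}

In the BVM, we denote the function by $f(\alpha,\beta)$ and its Dirichlet form by $\mathcal D(f)=\av{f,(L_1+L_2)f}$, where $L_j$ is the Laplacian acting on the $j$-th argument.
In the CVM, $F$ consists of four functions of $(\alpha,\beta)$.
We call them $a$, $u_1$, $u_2$ and $b$ for the layers $(\ext,\ext)$, $(\ext,\inn)$, $(\inn,\ext)$ and $(\inn,\inn)$, respectively.
Their weights are $p^2$, $pq$, $pq$ and $q^2$, and each is averaged with respect to $\pi_\alpha\pi_\beta$.
Only $a$ and $b$ have to vanish at $\alpha=\beta$.
The crucial step is to eliminate the unconstrained functions $u_1$ and $u_2$.

\begin{lemma}
Let $w=pa+qb$, $z=a-b$, $G_j=s(s+L_j)^{-1}$ and $y_j=u_j-G_jw$. Then
\begin{eqnarray}
\fl \mathcal E(F)=p^2\mathcal D(a)+2sp^2q^2\|z\|^2+pq\sum_{j=1}^2\left[\av{u_j,L_ju_j}+s\|u_j-w\|^2\right]\label{eq:E1}\\
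\fl \phantom{\mathcal E(F)}=p^2\mathcal D(a)+2sp^2q^2\|z\|^2+pq\sum_{j=1}^2\left[\av{w,L_jG_jw}+\av{y_j,(s+L_j)y_j}\right],\label{eq:E2}\\
\fl \av F=\av w+pq\left[(p-q)\av z+\av{y_1}+\av{y_2}\right].\label{eq:meanF}
\end{eqnarray}
Moreover, in the sense of quadratic forms,
\begin{equation}
\frac s{s+\lambda_N}\,L_j\le L_jG_j\le\frac s{s+\lambda_2}\,L_j .
\label{eq:op}
\end{equation}
\label{lem:form}
\end{lemma}

\begin{proof}
From Table~\ref{tab:trans},
\[
\fl \mathcal E(F)=p^2\mathcal D(a)+pq\sum_{j=1}^2\left[\av{u_j,L_ju_j}+sp\|a-u_j\|^2+sq\|b-u_j\|^2\right].
\]
The identity $p(a-u)^2+q(b-u)^2=(u-w)^2+pqz^2$ gives~\eref{eq:E1}, and completing the square in $u_j$ gives~\eref{eq:E2}.
For~\eref{eq:meanF}, we use $\av{G_jw}=\av w$ and $p^2a+q^2b+2pqw=w+pq(p-q)z$.
Finally, $L_jG_j$ has the eigenvalues $s\lambda/(s+\lambda)$, where $\lambda=0$ or $\lambda_2\le\lambda\le\lambda_N$, which proves~\eref{eq:op}.
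\end{proof}

\begin{theorem}
The inequalities~\eref{eq:main} hold on every undirected network with $N\ge2$ and for all $e,i>0$.
\label{thm:main}
\end{theorem}

\begin{proof}
Given an admissible $f$, we choose $a=b=f$ and $u_j=G_jf$.
This $F$ is admissible, with $w=f$ and $z=y_j=0$.
By Lemma~\ref{lem:form} and~\eref{eq:tauKinv},
\begin{equation}
\av F=\av f,\qquad \mathcal E(F)\le\mathcal D(f)/\tK(\lambda_2).
\label{eq:up}
\end{equation}
For any $\xi>0$, rescaling $f$ in~\eref{eq:var} shows that $\max_f[2\av f-\mathcal D(f)/\xi]=\xi\,\tB$.
The lower bound follows.

Conversely, given an admissible $F$, we set $\chi=s/(s+\lambda_N)$ and
\begin{equation}
f=\frac{pa+q\chi w}{p+q\chi}=w+\frac{pq}{p+q\chi}\,z .
\label{eq:f}
\end{equation}
This is a convex combination of $a$ and $b$ and hence admissible.
Because $\mathcal D$ is convex,
\[
p^2\mathcal D(a)+pq\chi\mathcal D(w)\ge(p^2+pq\chi)\mathcal D(f)=\mathcal D(f)/\tK(\lambda_N).
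\]
Lemma~\ref{lem:form} now gives
\begin{eqnarray}
\mathcal E(F)\ge\mathcal D(f)/\tK(\lambda_N)+2sp^2q^2\av z^2+spq\left(\av{y_1}^2+\av{y_2}^2\right),\label{eq:down}\\
\av F=\av f-pq\eta\av z+pq\left(\av{y_1}+\av{y_2}\right),\nonumber
\end{eqnarray}
where $\eta=(p+q\chi)^{-1}-p+q$.
We insert these expressions into~\eref{eq:var} and maximize separately over $f$, $\av z$, $\av{y_1}$ and $\av{y_2}$,
\[
\tC\le\tK(\lambda_N)\,\tB+\frac{\eta^2}{2s}+\frac{2pq}s\ .
\]
We have $0<\eta\le q(1+2p)/p\le9/(8p)$ and $p^3q\le27/256$.
The last two terms therefore add up to at most $(81+27)/(128sp^2)<s/i^2$.
\end{proof}

For the tail of the consensus time, we define $\vartheta$ as the maximum of $\|F\|^2/\mathcal E(F)$ over nonzero admissible $F$.
That two lineages determine the asymptotic decay rate of a voter model is known~\cite{Blythe10,BenAri21}, and Blythe~\cite{Blythe10} has estimated this rate variationally.
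What we add is the comparison between the two models.

\begin{theorem}
On every undirected network with $N\ge2$, and from every initial state other than a consensus, $t^{-1}\ln P(\Tc>t)\to-1/\vartheta$ as $t\to\infty$.
The time constants satisfy~\eref{eq:tail} and
\[
\fl \sqrt{\tK(\lambda_2)\,\vartheta_{\rm{BVM}}}-\frac1{\sqrt s}\le\sqrt{\vartheta_{\rm{CVM}}}\le\sqrt{\tK(\lambda_N)\,\vartheta_{\rm{BVM}}}+\frac1{pq\sqrt s}\ .
\]
\label{thm:tail}
\end{theorem}

\begin{proof}
Consider an unordered pair of lineages that is killed when they meet.
This chain is irreducible because the graph of nodes is connected, and its principal decay rate is $1/\vartheta$.
By the Perron-Frobenius theorem, each of its transition probabilities is asymptotic to a positive multiple of $\exp(-t/\vartheta)$.
By duality, $P(\Tc>t)$ is at most the sum of all these probabilities.
It is at least the probability that a given pair moves to two given nodes with different initial opinions.
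This proves the limit.

If all four components of $F$ equal $f$, then $\|F\|=\|f\|$ and $\mathcal E(F)=p\mathcal D(f)$, which proves~\eref{eq:tail}.
For the function $F$ in~\eref{eq:up}, equation~\eref{eq:E1} gives $\|F-f\|^2\le\mathcal E(F)/s$.
Hence,
\[
\|f\|\le\left(\sqrt{\vartheta_{\rm{CVM}}}+1/\sqrt s\right)\sqrt{\mathcal D(f)/\tK(\lambda_2)}\ ,
\]
which is the lower bound.
For any admissible $F$ and the function $f$ in~\eref{eq:f}, the norms of $a-f$, $b-f$ and $w-f$ are at most $\|z\|$.
By~\eref{eq:E1},
\[
\|F-f\|^2\le2\|z\|^2+2pq\sum_{j=1}^2\|u_j-w\|^2\le\frac{\mathcal E(F)}{sp^2q^2}\ .
\]
By~\eref{eq:down}, $\|f\|^2\le\vartheta_{\rm{BVM}}\,\tK(\lambda_N)\,\mathcal E(F)$.
The triangle inequality gives the upper bound.
\end{proof}

\section{Derivation of the meeting time on lattices and regular graphs}
\label{app:exact}

Let the network be transitive, and let $L$ commute with its transpose.
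This covers undirected transitive networks and the oriented lattice.
There is an orthonormal eigenbasis $\psi_1,\ldots,\psi_N$ of $L$ with $\psi_1=N^{-1/2}$ and possibly complex eigenvalues $\lambda_j$.
We regard the components $a,u_1,u_2,b$ of the mean meeting time $h$ as $N\times N$ matrices, so that $L_1a=La$ and $L_2a=aL^{\rm T}$.

Off the diagonal, $\mathcal Hh=1$.
On the diagonal, $\mathcal Hh\le0$, and by transitivity its value depends only on the layer.
We call the two values $1-J_\ext$ and $1-J_\inn$, where $J_\ext,J_\inn>0$.
From now on, a subscript $j$ denotes the $(j,j)$ element of a matrix in the eigenbasis, and we write $u,v$ for $u_1,u_2$.
The all-ones matrix has the elements $N\delta_{j1}$.
With $\sigma_j=\lambda_j+\bar\lambda_j$, we obtain
\begin{eqnarray}
(\sigma_j+2e)a_j-e(u_j+v_j)=N\delta_{j1}-J_\ext,\nonumber\\
(\lambda_j+s)u_j=(\bar\lambda_j+s)v_j=sw_j+N\delta_{j1},\label{eq:modes}\\
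2ib_j-i(u_j+v_j)=N\delta_{j1}-J_\inn.\nonumber
\end{eqnarray}
Because $a$ and $b$ have zero traces, $\sum_jw_j=\sum_jz_j=0$.

For $j=1$, equations~\eref{eq:modes} are equivalent to $u_1=v_1=w_1+N/s$ and
\begin{equation}
p^2J_\ext+q^2J_\inn=N,\qquad z_1=\frac{J_\inn-(1+2p)N}{2sp^2}\ .
\label{eq:zero}
\end{equation}
The average of a matrix is its $(1,1)$ element divided by $N$.
Thus,
\begin{equation}
\tC=\frac{w_1+pq(p-q)z_1}N+\frac{2pq}s\ .
\label{eq:tmodes}
\end{equation}
For $j\ge2$, we define $\kappa_j=2\,{\rm Re}\,[s\lambda_j/(\lambda_j+s)]\ge0$, so that $u_j+v_j=(2-\kappa_j/s)w_j$.
The first and last equations in~\eref{eq:modes} become
\[
\fl (\sigma_j+q\kappa_j)w_j+q(\sigma_j+2sq)z_j=-J_\ext,\qquad p\kappa_jw_j-2sp^2z_j=-J_\inn .
\]
Eliminating $z_j$ and using~\eref{eq:zero}, we find
\begin{equation}
\fl w_j=-\frac{N+q\sigma_jJ_\inn/(2s)}{p^2\Gamma_j}\ ,\qquad\mbox{where}\quad
\Gamma_j=\sigma_j+\frac{q\kappa_j(\sigma_j+2s)}{2sp}\ .
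\label{eq:wj}
\end{equation}
In the BVM, the corresponding equation is $\sigma_jh_j=N\delta_{j1}-N$, with $\sum_jh_j=0$.
It gives $\tB=\sum_{j\ge2}1/\sigma_j$.

\begin{theorem}
Equation~\eref{eq:exact} holds on every undirected transitive network.
\label{thm:exact}
\end{theorem}

\begin{proof}
For real $\lambda_j$, we have $\Gamma_j=2\lambda_j/p$.
The solution simplifies to
\begin{eqnarray}
w_j=-\frac N{2p\lambda_j}-\frac{qJ_\inn}{2i}\qquad(j\ge2),\label{eq:wreal}\\
z_j=\frac1{2p^2}\left[\frac{pJ_\inn}s+\frac{qJ_\inn-N}{\lambda_j+s}\right]-\frac{N\delta_{j1}}{i}\qquad(j\ge1).\label{eq:zreal}
\end{eqnarray}
The two trace conditions give
\[
J_\inn=\frac{sNB+2p}{p+eB}\ ,\qquad w_1=\frac{N^2A}{2p}+\frac{(N-1)qJ_\inn}{2i}\ .
\]
We substitute $w_1$ and $z_1$ into~\eref{eq:tmodes} and use $(p-q)(1+2p)=4p^2-1$,
\[
\tC=\frac{NA}{2p}+\frac q{2i}\left[1+\left(1-\frac{2q}N\right)J_\inn\right].
\]
This is~\eref{eq:exact}.
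\end{proof}

\begin{corollary}
Fix $k\ge3$ and consider $k$-regular graphs with copying rate $c$.
Suppose that $\lambda_2$ is bounded away from zero and that, for every fixed radius, the neighbourhoods of all but $o(N)$ agents are trees.
Then $\tB\sim NA/2$, and~\eref{eq:tauAB} holds with an error $o(1)$, where $A$ and $B$ are given by~\eref{eq:tree}.
\label{cor:regular}
\end{corollary}

Random $k$-regular graphs satisfy these hypotheses, and hence also (A), with probability tending to $1$~\cite{McKay81,Friedman08}.

\begin{proof}
We define $h^0$ by taking four matrices that are diagonal in the eigenbasis of $L$, with the elements calculated in the proof of Theorem~\ref{thm:exact}.
Then $\mathcal Hh^0=1$ for all pairs of distinct nodes, and $\av{h^0}$ is the right-hand side of~\eref{eq:exact}.
By optional stopping, $\av{h^0}-\tC$ is the expected value of $h^0$ at the place where the lineages meet.

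Let $A_\alpha=\sum_{j\ge2}\psi_j(\alpha)^2/\lambda_j$ and $B_\alpha=\sum_j\psi_j(\alpha)^2/(\lambda_j+s)$.
Their averages over $\alpha$ are the quantities in~\eref{eq:AB}.
From~\eref{eq:wreal}, \eref{eq:zreal} and the trace conditions,
\[
\fl w(\alpha,\alpha)=-\frac{N(A_\alpha-A)}{2p}\ ,\qquad z(\alpha,\alpha)=\frac{(qJ_\inn-N)(B_\alpha-B)}{2p^2}\ .
\]
If $\rho_\alpha(t)$ is the return probability of the walk with rates $Q$, then $A_\alpha$ and $B_\alpha$ are the time integrals of $\rho_\alpha(t)-1/N$ and $\exp(-st)\rho_\alpha(t)$.
The first integrand lies between $0$ and $\exp(-\lambda_2t)$.
Hence, $A_\alpha$ and $B_\alpha$ are bounded and, outside an exceptional set of $o(N)$ agents, converge uniformly to their values~\eref{eq:tree} on the tree.
On the diagonal, $h^0$ is therefore $O(N)$ at the exceptional agents and $o(N)$ elsewhere.

For fixed $C$, two stationary lineages meet at an exceptional agent before time $CN$ with probability at most $(1+2\Lambda CN)\,o(N)/N^2=o(1)$.
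They meet later than $CN$ with probability at most $\tC/(CN)$.
Thus, $|\av{h^0}-\tC|\le o(N)+O(\tC/C)$.
Since $\av{h^0}=O(N)$ and $C$ is arbitrary, $\tC=\av{h^0}+o(N)$.
For the BVM, we apply the same argument to the matrix with the elements $h_j=-N/(2\lambda_j)$ for $j\ge2$ and zero trace.
Its entries at $(\alpha,\alpha)$ are $-N(A_\alpha-A)/2$, and its average is $NA/2$.
\end{proof}

\begin{theorem}
On the oriented square lattice,
\[
\fl \tB=\frac{N\ln N}{2\pi c}+O(N),\qquad \tC=\frac{N\ln N}{2\pi cp\sqrt{1+2qc/s}}+O(N),
\]
and condition (B) holds.
\label{thm:oriented}
\end{theorem}

\begin{proof}
By~\eref{eq:zero}, $J_\inn$ and $z_1$ are $O(N)$.
Because $0<\sigma_j\le\Gamma_j$ for $j\ge2$, equations~\eref{eq:tmodes} and~\eref{eq:wj} give $\tC=p^{-2}\sum_{j\ge2}1/\Gamma_j+O(N)$.

The eigenvalues are $\lambda=c-\frac c2[\exp(\rmi\theta_1)+\exp(\rmi\theta_2)]$, where $\theta_1,\theta_2\in(-\pi,\pi]$ are multiples of $2\pi/l$.
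The quantity $\sigma=c(2-\cos\theta_1-\cos\theta_2)$ is bounded below by a positive multiple of $|\theta|^2$.
Using $\kappa=s(2|\lambda|^2+s\sigma)/|\lambda+s|^2$, we expand
\[
\fl \sigma=\frac c2|\theta|^2+O(|\theta|^4),\qquad
\Gamma=\frac c{2p}\left[|\theta|^2+\frac{qc}s(\theta_1+\theta_2)^2\right]+O(|\theta|^4).
\]
Replacing $\sigma$ and $\Gamma$ by their quadratic parts changes the sums of their reciprocals by $O(N)$.
For a positive definite quadratic form $\Phi$, comparison with an integral gives
\[
\sum_{\theta\ne0}\frac1{\Phi(\theta)}=\frac{N\ln N}{4\pi\sqrt{\det\Phi}}+O(N).
\]
The two determinants are $(c/2)^2$ and $[c/(2p)]^2(1+2qc/s)$, which proves both formulas.
Finally, the squared total variation distance of the walk from equilibrium is at most $\sum_{\theta\ne0}\exp(-\sigma t)$.
Hence, $t_{\rm{mix}}=O(N)$, and (B) holds.
\end{proof}

\section{Derivation of the meeting time for heterogeneous agents}
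\label{app:hetero}

\begin{theorem}
Suppose that the networks are undirected and $Q_{\max}/\lambda_2\to0$.
Let
\[
\nu=\frac2{R^2}\sum_\alpha\pi_\alpha^2c_\alpha\left(1+\frac{r_\alpha s_\alpha}{c_\alpha+s_\alpha}\right).
\]
Then $\nu\,\tC=1+O(\sqrt{Q_{\max}/\lambda_2})$.
The same holds for $\tB$ if we set all $r_\alpha=0$, and~\eref{eq:tauhet} follows.
\label{thm:hetero}
\end{theorem}

\begin{proof}
We use $\mathcal H$, $\mathcal E$ and $h$ from the beginning of~\ref{app:bounds}, whose definitions do not require uniform rates.
Let $F=0$ on the diagonal, $F=c_\alpha/(c_\alpha+s_\alpha)$ if the lineages occupy the two different nodes of an agent $\alpha$, and $F=1$ if they are at different agents.
Let $\Psi=\mathcal HF$ off the diagonal and $\Psi=0$ on it.

At the two nodes of one agent, $\Psi=c_\alpha(F-1)+s_\alpha F=0$.
At different agents, $F$ changes only if one lineage jumps to the agent of the other, so $0\le\Psi\le2Q_{\max}$.
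A jump to agent $\beta$ lowers $F$ by $1$ if the other lineage is external and by $s_\beta/(c_\beta+s_\beta)$ if it is internal.
Because $\sum_{\alpha\ne\beta}\pi_\alpha Q(\alpha,\beta)=\pi_\beta c_\beta$, we obtain $\av\Psi=\nu$ and $\|\Psi\|^2\le2Q_{\max}\nu$.

Both $F$ and $h$ are admissible, so
\[
\av F=\av{F,\mathcal Hh}=\av{\Psi,h}=\nu\,\tC+\av{\Psi,h-\tC}.
\]
Two independent lineages have the same relaxation time as one.
Therefore, $\|h-\tC\|^2\le t_{\rm{rel}}\,\mathcal E(h)=t_{\rm{rel}}\,\tC$, and the Cauchy-Schwarz inequality gives
\[
|\av F-\nu\,\tC|\le\sqrt{2Q_{\max}t_{\rm{rel}}}\,\sqrt{\nu\,\tC}\ .
\]
Since $\pi_\beta c_\beta\le Q_{\max}$, we have $\av F=1-O(\pi_{\max})=1-O(Q_{\max})$.
Lemma~\ref{lem:gap} completes the proof for the CVM.
For the BVM, we repeat the argument with $F=1$ off the diagonal.
\end{proof}

\section*{References}

\begin{thebibliography}{99}

\bibitem{CliffordSudbury73}
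P.~Clifford and A.~Sudbury.
\newblock A model for spatial conflict.
\newblock {\em Biometrika}, 60(3):581--588, 1973.

\bibitem{HolleyLiggett75}
R.~A. Holley and T.~M. Liggett.
\newblock Ergodic theorems for weakly interacting infinite systems and the voter model.
\newblock {\em Ann. Probab.}, 3(4):643--663, 1975.

\bibitem{Cox89}
J.~T. Cox.
\newblock Coalescing random walks and voter model consensus times on the torus in $\mathbb{Z}^d$.
\newblock {\em Ann. Probab.}, 17(4):1333--1366, 1989.

\bibitem{SoodRedner05}
V.~Sood and S.~Redner.
\newblock Voter model on heterogeneous graphs.
\newblock {\em Phys. Rev. Lett.}, 94(17):178701, 2005.

\bibitem{Gastner18}
M.~T. Gastner, B.~Oborny, and M.~Guly\'as.
\newblock Consensus time in a voter model with concealed and publicly expressed opinions.
\newblock {\em J. Stat. Mech. Theor. Exp.}, 2018:063401, 2018. arXiv:1805.06103.

\bibitem{Gastner19}
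M.~T. Gastner, K.~Tak\'acs, M.~Guly\'as, Z.~Szvetelszky, and B.~Oborny.
\newblock The impact of hypocrisy on opinion formation: a dynamic model.
\newblock {\em PLoS ONE}, 14(6):e0218729, 2019.

\bibitem{GarciaMillan20}
R.~Garcia-Millan.
\newblock The Concealed Voter Model is in the Voter Model universality class.
\newblock arXiv:1910.02315, 2019.

\bibitem{ZhaoParilina23}
C.~Zhao and E.~Parilina.
\newblock Opinion dynamics in two-layer networks with hypocrisy.
\newblock arXiv:2304.10007, 2023.

\bibitem{Kaj01}
I.~Kaj, S.~M. Krone, and M.~Lascoux.
\newblock Coalescent theory for seed bank models.
\newblock {\em J. Appl. Probab.}, 38(2):285--300, 2001.

\bibitem{GrevenDenHollander22}
A.~Greven and F.~den Hollander.
\newblock Spatial populations with seed-bank: finite-systems scheme.
\newblock arXiv:2209.10086, 2022.

\bibitem{AldousFill}
D.~Aldous and J.~A. Fill.
\newblock {\em Reversible Markov chains and random walks on graphs}.
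\newblock Unfinished monograph, 2002 (recompiled 2014).

\bibitem{ChenChoiCox16}
Y.-T. Chen, J.~Choi, and J.~T. Cox.
\newblock On the convergence of densities of finite voter models to the Wright-Fisher diffusion.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 52(1):286--322, 2016. arXiv:1311.5786.

\bibitem{Oliveira13}
R.~I. Oliveira.
\newblock Mean field conditions for coalescing random walks.
\newblock {\em Ann. Probab.}, 41(5):3420--3461, 2013.

\bibitem{HoffmanKahlePaquette21}
C.~Hoffman, M.~Kahle, and E.~Paquette.
\newblock Spectral gaps of random graphs and applications.
\newblock {\em Int. Math. Res. Not.}, 2021(11):8353--8404, 2021.

\bibitem{BenjaminiKozmaWormald14}
I.~Benjamini, G.~Kozma, and N.~Wormald.
\newblock The mixing time of the giant component of a random graph.
\newblock {\em Random Struct. Algorithms}, 45(3):383--407, 2014.

\bibitem{McKay81}
B.~D. McKay.
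\newblock The expected eigenvalue distribution of a large regular graph.
\newblock {\em Linear Algebra Appl.}, 40:203--216, 1981.

\bibitem{Taylor53}
G.~I. Taylor.
\newblock Dispersion of soluble matter in solvent flowing slowly through a tube.
\newblock {\em Proc. R. Soc. Lond. A}, 219(1137):186--203, 1953.

\bibitem{Stark08}
H.-U. Stark, C.~J. Tessone, and F.~Schweitzer.
\newblock Decelerating microdynamics can accelerate macrodynamics in the voter model.
\newblock {\em Phys. Rev. Lett.}, 101(1):018701, 2008.

\bibitem{BramsonGriffeath80}
M.~Bramson and D.~Griffeath.
\newblock Asymptotics for interacting particle systems on $\mathbb{Z}^d$.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 53:183--196, 1980.

\bibitem{Hermon22}
J.~Hermon, S.~Li, D.~Yao, and L.~Zhang.
\newblock Mean field behavior during the big bang regime for coalescing random walks.
\newblock {\em Ann. Probab.}, 50(5):1813--1884, 2022.

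\bibitem{Blythe10}
R.~A. Blythe.
\newblock Ordering in voter models on networks: exact reduction to a single-coordinate diffusion.
\newblock {\em J. Phys. A}, 43(38):385003, 2010.

\bibitem{BenAri21}
I.~Ben-Ari, H.~Panzo, P.~Speegle, and R.~O. VandenBerg.
\newblock Quasi-stationary distributions for the voter model on complete bipartite graphs.
\newblock arXiv:2004.10187, 2020.

\bibitem{Friedman08}
J.~Friedman.
\newblock A proof of Alon's second eigenvalue conjecture and related problems.
\newblock {\em Mem. Amer. Math. Soc.}, 195(910), 2008.

\end{thebibliography}
\end{document}
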